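\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\SL}{{\mathrm {SL}}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Pc}{{\mathcal P}}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title[The combinatorial Gale transform by a dimension count]
{Difference equations, annihilators and the combinatorial Gale transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{linear difference equations, Gale transform, frieze patterns}


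\begin{abstract}
We give a short proof of the theorem of Morier-Genoud, Ovsienko, Schwartz and Tabachnikov that the combinatorial Gale transform is an involution on linear difference equations with (anti)periodic solutions. A dimension count shows that the transform replaces the space of solutions by its annihilator, and both assertions of the theorem follow. There is no restriction on the order or the period, and no genericity assumption.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Linear difference equations all of whose solutions are periodic or antiperiodic connect frieze patterns, Grassmannians and projective polygons; see the survey~\cite{MG}. Morier-Genoud, Ovsienko, Schwartz and Tabachnikov~\cite{MGOST} discovered a duality between such equations, the {\it combinatorial Gale transform}. It takes an equation of order $k+1$ and period $n=k+w+2$, and uses the values of its solutions as the coefficients of an equation of order $w+1$. Their main theorem says that the solutions of the new equation are again (anti)periodic, and that a second application of the transform returns the original equation.

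The purpose of this paper is to deduce that theorem from a dimension count.

The idea can be seen in the pentagon case. Suppose that the equation
$$
V_i=c_iV_{i-1}-V_{i-2}
$$
has only $5$-antiperiodic solutions. Its Gale dual is
$$
W_i=(c_{i+1}c_{i+2}-1)\,W_{i-1}-c_{i+1}W_{i-2}+W_{i-3}.
$$
On the $5$-dimensional space of $5$-periodic sequences $W$, this imposes five linear conditions. Each of them says that $W$ is orthogonal, with suitable signs, to a solution of the first equation, so at most two of them are independent. A $3$-dimensional space of periodic solutions remains, and an equation of order~$3$ has no room for any others.

Let us recall the earlier approaches. The proof in~\cite[Section 4.2]{MGOST} is elementary and constructive. One writes down $w+1$ candidate solutions of the dual equation, verifies them row by row on an array cut out of a frieze pattern, and notes that they are independent. The involution property is then read off from the form of these solutions. Krichever~\cite[Lemma 1.3, Theorem 1.4]{Kri} expresses (anti)periodicity as left and right divisibility of difference operators. For coprime $k+1$ and $n$, he uses spectral curves to show that the two quotients agree, and he obtains the Gale dual from their adjoint. Docampo and Muller~\cite[Theorem 1.11]{DM} obtain the duality of friezes, up to a reflection and a shift, from minors and adjugates of infinite unitriangular matrices, and extend it to friezes of more general shapes. Dou\c{c}ot and Hohl~\cite{DH} apply the theorem to the Fourier transform of Stokes data.

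The link with orthogonality is not new. It defines the classical Gale transform, see~\cite{EP}. For the combinatorial transform it is due to the authors of~\cite{MGOST}, who motivate their construction by the duality of Grassmannians and record the orthogonality relation, after their theorem, as Proposition~4.3.1. It is also emphasized in~\cite{Kri}, and our pairing is the one in that relation.

What we add is the observation that orthogonality and a comparison of dimensions already prove the theorem. This removes the constructive part of the original proof. No solution of the dual equation has to be guessed or verified, no family has to be shown independent, and the dual frieze is never computed. Nor do we need determinants or division of operators. We have not found this argument in the literature.

The plan is the following.

Section~\ref{DefS} contains the definitions.

In Section~\ref{MainS}, we state and prove the theorem. The whole proof is Section~\ref{ProofS}, and it relies on none of the works cited above.

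In Section~\ref{ConS}, we return to friezes and polygons, and extend the argument to commutative rings.

\section{Difference equations and their Gale duals}\label{DefS}

In this section, we recall the objects defined in~\cite{MGOST}. We fix integers $k,w\geq0$ and set
$$
n=k+w+2.
$$

\subsection{Equations with (anti)periodic solutions}

By an {\it equation of order $k+1$} we mean a system $E$ of relations
\begin{equation}
\label{Eq}
V_{i}=a_{i}^1V_{i-1}-a_{i}^{2}V_{i-2}+\cdots+(-1)^{k-1}a_{i}^{k}V_{i-k}+(-1)^{k}V_{i-k-1},
\qquad i\in\Z,
\end{equation}
with real coefficients satisfying $a_{i+n}^j=a_i^j$. Let $\Sol(E)$ be the space of its real solutions $V=(V_i)_{i\in\Z}$. The recurrence can be run in both directions, so any $k+1$ consecutive values can be prescribed freely, and they determine the solution. In particular,
$$
\dim\Sol(E)=k+1.
$$

Let $\Pc_k$ be the $n$-dimensional space of all sequences with $V_{i+n}=(-1)^kV_i$. The set of equations of order $k+1$ with $\Sol(E)\subset\Pc_k$ is denoted by $\Ec_{k+1,n}$.

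\subsection{The dual equation}

Given $E\in\Ec_{k+1,n}$ and $i\in\Z$, let $V^{(i)}$ be the solution of $E$ with
\begin{equation}
\label{Init}
\bigl(V^{(i)}_{i-k},\ldots,V^{(i)}_{i-1},V^{(i)}_{i}\bigr)=(0,\ldots,0,1).
\end{equation}

\begin{definition}
The {\it Gale dual} $\Gc(E)$ is the equation of order $w+1$
\begin{equation}
\label{DualEq}
W_i=\alpha_{i}^1W_{i-1}-\alpha_{i}^2W_{i-2}+\cdots+(-1)^{w-1}\alpha_{i}^wW_{i-w}+(-1)^{w}W_{i-w-1},
\end{equation}
where
\begin{equation}
\label{Alpha}
\alpha_i^j=V^{(i)}_{i+w+1-j},\qquad 1\leq j\leq w.
\end{equation}
\end{definition}

The coefficients $\alpha_i^j$ are $n$-periodic in $i$ because the $a_i^j$ are.

\begin{remark}
\label{FrRem}
This is the definition of~\cite[Sections 3.4 and 4.1]{MGOST}, with the same indexing. There the numbers $d_{i+1,s}=V^{(i)}_s$ are arranged in an array, the {\it frieze pattern} of $E$, whose non-trivial entries are $\alpha_i^j=d_{i+1,w+i-j+1}$.
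\end{remark}

\section{The Gale transform as an annihilator}\label{MainS}

In this section, we describe the solutions of $\Gc(E)$ in terms of those of $E$.

\subsection{Statement of the theorem}

For $V\in\Pc_k$ and $W\in\Pc_w$, set
$$
\langle V,W\rangle_{k,w}=\sum_{s\in\Z/n\Z}(-1)^s\,V_{s+w+1}W_s.
$$
The summand is $n$-periodic in $s$, since $n+k+w$ is even. The {\it annihilator} of a subspace $U\subset\Pc_k$ is
$$
U^\perp=\{W\in\Pc_w:\ \langle V,W\rangle_{k,w}=0\ \text{ for all }V\in U\}.
$$

The next statement contains the main theorem of~\cite[Section 4.1]{MGOST}.

\begin{theorem}
\label{Main}
Let $E\in\Ec_{k+1,n}$.

(i) One has
\begin{equation}
\label{Perp}
\Sol(\Gc(E))=\Sol(E)^\perp.
\end{equation}
In particular, every solution of~\eqref{DualEq} satisfies $W_{i+n}=(-1)^wW_i$, that is, $\Gc(E)\in\Ec_{w+1,n}$.

(ii) One has $\Gc(\Gc(E))=E$.
\end{theorem}

\subsection{Proof of Theorem~\ref{Main}}\label{ProofS}
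$\,$

{\it Part (i)}.
By (anti)periodicity, and then by the $i$-th relation~\eqref{Eq} together with~\eqref{Init},
$$
V^{(i)}_{i+w+1}=(-1)^kV^{(i)}_{i-k-1}=V^{(i)}_i=1.
$$
Thus the $n$ values of $V^{(i)}$ at the indices $i+w+1,\,i+w,\ldots,\,i-k$ are
$$
1,\ \alpha_i^1,\ \ldots,\ \alpha_i^w,\ 1,\ \underbrace{0,\ \ldots,\ 0}_{k}.
$$
Summing over $s=i,i-1,\ldots,i-n+1$, we get, for every $W\in\Pc_w$,
\begin{multline}
\label{Key}
(-1)^i\langle V^{(i)},W\rangle_{k,w}\\
=W_i-\alpha_i^1W_{i-1}+\cdots+(-1)^w\alpha_i^wW_{i-w}+(-1)^{w+1}W_{i-w-1}.
\end{multline}
The right-hand side vanishes exactly when the $i$-th relation~\eqref{DualEq} holds. Therefore
$$
\Sol(E)^\perp\subset\Sol(\Gc(E)).
$$
The space on the left is cut out of $\Pc_w$ by $k+1$ linear conditions, so its dimension is at least $n-(k+1)=w+1$. The space on the right has dimension $w+1$. Hence the two are equal.

\medskip

{\it Part (ii)}.
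Exchanging the roles of $k$ and $w$ only changes the sign of the pairing. Indeed, the substitution $s=t+w+1$ gives
$$
\langle W,V\rangle_{w,k}
=\sum_{s}(-1)^sW_{s+k+1}V_s
=\sum_{t}(-1)^{t+w+1}W_{t+n}V_{t+w+1}
=-\langle V,W\rangle_{k,w}.
$$
So, by~\eqref{Perp}, every solution of $E$ lies in the annihilator of $\Sol(\Gc(E))$. By Part~(i) applied to $\Gc(E)$, it is a solution of $\Gc(\Gc(E))$.

Now subtract the $i$-th relations of $E$ and $\Gc(\Gc(E))$. The result is a linear form in $V_{i-1},\ldots,V_{i-k}$ that vanishes on $\Sol(E)$. These values can be prescribed freely, so the form is zero and the two equations have the same coefficients.
\qed

\begin{example}
Take the equation $V_i=c_iV_{i-1}-V_{i-2}$ of the introduction, with
$$
(c_1,\ldots,c_5)=(1,3,1,2,2).
$$
The solutions $V^{(0)}$ and $V^{(1)}$ form a basis. A $5$-periodic sequence $W$ annihilates them when
$$
W_5-2W_4+W_3-W_2=0,\qquad W_1-2W_5+3W_4-W_3=0.
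$$
By the theorem, the general solution of the dual equation is the $5$-periodic sequence with
$$
(W_1,\ldots,W_5)=(x-3y+2z,\ x-2y+z,\ x,\ y,\ z).
$$
\end{example}

\section{Friezes, polygons and other coefficient rings}\label{ConS}

In this section, we recover the statements that accompany the theorem in~\cite[Sections 4.1 and 4.3]{MGOST}, and then drop the assumption that the coefficients are real.

\subsection{The dual frieze pattern}

The description of the dual frieze, on which the original proof rests, is now a consequence of the theorem.

\begin{corollary}
The map $\Gc:\Ec_{k+1,n}\to\Ec_{w+1,n}$ is a polynomial bijection with polynomial inverse. The non-trivial entries of the frieze pattern of $\Gc(E)$ are the coefficients $a_i^j$ of~$E$.
\end{corollary}

\begin{proof}
The recurrence~\eqref{Eq} expresses the numbers~\eqref{Alpha} as polynomials in the coefficients of $E$. By Theorem~\ref{Main}, applied to $(k,w)$ and to $(w,k)$, the Gale transform in the opposite direction is the inverse map. By Remark~\ref{FrRem}, the entries of the frieze of $\Gc(E)$ are the coefficients of $\Gc(\Gc(E))=E$.
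\end{proof}

\subsection{Relation to the classical Gale transform}

Represent two configurations of $n$ points, in $\RP^k$ and in $\RP^w$, by the columns of matrices $A$ and $A'$ of full rank. They are Gale dual in the classical sense if $AD{A'}^T=0$ for some invertible diagonal matrix $D$.

\begin{corollary}
Let $A$ have rows $(V_{w+2},\ldots,V_{w+n+1})$, where $V$ runs through a basis of $\Sol(E)$. Let $A'$ have rows $(W_1,\ldots,W_n)$, where $W$ runs through a basis of $\Sol(\Gc(E))$. Then
$$
AD{A'}^T=0,\qquad D=\mathrm{diag}\bigl(1,-1,\ldots,(-1)^{n-1}\bigr).
$$
\end{corollary}

\begin{proof}
The entries of the product are the numbers $-\langle V,W\rangle_{k,w}$, which vanish by~\eqref{Perp}.
\end{proof}

\subsection{Coefficients in a commutative ring}

The proof in Section~\ref{ProofS} is valid over any field. Over a ring, only the dimension count needs a replacement.

\begin{proposition}
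Theorem~\ref{Main} holds for coefficients and solutions in any commutative ring with unit.
\end{proposition}

\begin{proof}
We must show that every solution $W$ of $\Gc(E)$ lies in $\Sol(E)^\perp$. Let $W'\in\Pc_w$ agree with $W$ at the indices $1,\ldots,n$. The relations~\eqref{DualEq} with $w+2\leq i\leq n$ involve only these indices. So, by~\eqref{Key}, $W'$ annihilates $V^{(w+2)},\ldots,V^{(n)}$. These $k+1$ solutions generate $\Sol(E)$, because by~\eqref{Init} their values at $w+2,\ldots,n$ form a unitriangular matrix. Hence
$$
W'\in\Sol(E)^\perp\subset\Sol(\Gc(E)).
$$
The solutions $W$ and $W'$ share $w+1$ consecutive values, so $W=W'$.
\end{proof}

\end{document}
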